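# Proof of the Griffiths phase in strongly disordered spin ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the antiferromagnetic two-leg spin-1/2 Heisenberg ladder with independent couplings of density proportional to $J^{-\alpha}$. Numerical decimation places this model in a Griffiths phase, but decimation is not asymptotically exact there. We prove Griffiths behavior for $\alpha$ close to 1, at any fixed ratio $0<\Lambda\le1$ of rung to leg couplings. The susceptibility lies between two divergent power laws $T^{-\beta}$, with $1-\beta$ of order $1-\alpha$ in both. The mean spin correlation decays exponentially, on a length bounded uniformly in $\alpha$, temperature and system size.

## I. Introduction

Antiferromagnetic (AF) spin ladders [1] respond to disorder differently from single chains. Most knowledge of random one-dimensional magnets comes from the real space renormalization group (RSRG) of Ma, Dasgupta and Hu [2], as developed by Fisher [3]. It takes the AF spin-1/2 chain to the random singlet (RS) phase, where $\chi\sim1/(T\ln^2T)$ and the mean correlation falls as $r^{-2}$. It does the same to the spin-1 chain once the disorder is strong enough [4].

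Yusuf and Yang [5] applied the RSRG numerically to the two-leg ladder. They found $\chi\sim T^{-\beta}$ with a non-universal $\beta<1$, and correlations that appear to fall faster than a power. They concluded that the ladder remains in a Griffiths phase however strong the disorder. Mélin *et al.* [6] reached the same conclusion from the distribution of gaps, and Hoyos and Miranda [7] mapped the phase diagram with up to 200,000 spins.

Two difficulties remained, both acknowledged in Ref. [5]. (i) The RSRG is not asymptotically exact in this phase. (ii) A finite simulation cannot exclude a crossover to RS behavior at stronger disorder or lower temperature. To our knowledge no proof has been given. The nearest rigorous results use percolation estimates for disordered Ising models at weak coupling [8], or for Heisenberg models in a field [9]. The ladder has no field, and its rungs are no stronger than its legs.

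Our main result removes both difficulties at strong disorder. For the quantum Hamiltonian itself, we prove that the disorder averages obey

$$cT^{3(1-\alpha)}\le T\overline\chi\le CT^{c(1-\alpha)},\qquad \overline{|\langle\mathbf S_x\cdot\mathbf S_y\rangle|}\le Ce^{-|x-y|/\xi},$$

with constants that do not deteriorate as $\alpha\to1$. This excludes both RS and Curie behavior. The central step bounds the transmission of spin across a segment in terms of its best dimer covering.

Section II defines the model and develops a controlled version of the decimation. Section III states and proves the theorem. Section IV compares it with earlier work and lists what remains open.

## II. Model and the Renormalization-Group Scheme

### A. Model and loop representation

The Hamiltonian is

$$H=\sum_{i=1}^{N-1}\sum_{j=1,2}J_{i,j}\,\mathbf S_{i,j}\cdot\mathbf S_{i+1,j}+\sum_{i=1}^NK_i\,\mathbf S_{i,1}\cdot\mathbf S_{i,2}.\tag{1}$$

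As in Ref. [5], the variables $J_{i,j}$ and $K_i/\Lambda$ are independent with density $(1-\alpha)J^{-\alpha}$ on $(0,1)$, and $0<\Lambda\le1$. Put $D=1/(1-\alpha)$ and write

$$J_{i,1}=e^{-Da_i},\qquad J_{i,2}=e^{-Db_i},\qquad K_i=\Lambda e^{-Dk_i}.$$

The *costs* $a_i,b_i,k_i$ are independent exponential variables of mean one. A general bond $e$ has coupling $J_e$ and cost $c_e$. *Column* $i$ consists of the two sites of rung $i$. *Link* $i$ consists of the two leg bonds between columns $i$ and $i+1$, and $m_i=\min(a_i,b_i)$. An overline denotes the disorder average.

We use the loop representation of Aizenman and Nachtergaele [10]. Imaginary time is a circle of length $1/T$, and *bridges* are placed on each bond $e$ by a Poisson process of rate $J_e/2$. A *strand* moves along the time line of a site. At each bridge it crosses to the other site and reverses its direction in time. Strands close into loops, and $P$ denotes the Poisson measure reweighted by $2^{\#\text{loops}}$. Then

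$$|\langle\mathbf S_x\cdot\mathbf S_y\rangle|=\tfrac34P\big((x,0)\text{ and }(y,0)\text{ lie on one loop}\big),\tag{2}$$

$$T\chi:=\frac{\langle(S^z_{\rm tot})^2\rangle}{2N}=\frac1{8N}\,E\sum_{\text{loops }\gamma}\omega(\gamma)^2,\tag{3}$$

where $\omega(\gamma)$ is the winding number of $\gamma$ in time.

We need only one property of $P$.

**Rate bound.** *Fix a set of bonds and a time interval, and condition on all bridges outside this box. Given the past inside the box, bridges arrive on $e$ at a rate between $J_e/4$ and $J_e$.*

Indeed, the rate is $J_e/2$ times the ratio of two averages of $2^{\#\text{loops}}$, with and without the new bridge. One bridge changes the number of loops by at most one.

### B. Decimation of a finite block

In the RSRG, the coupling across a segment is a product of bonds along a path, divided by the energies of the singlets it visits. On a ladder the path can change legs at a singlet, so it may use the stronger bond of every link. We therefore need a good lower bound on the product of the singlet energies. We obtain one from dimer coverings. The idea of relating decimation to optimal dimer coverings is due to Motrunich, Damle and Huse [11], who studied free fermions.

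Take a block of $n$ columns with fixed positive costs, and let $W_n$ be the least total cost of a dimer covering. In this subsection the bridges are independent Poisson processes of rates $e^{-Dc_e}$, with law $\mathsf P$. Constants may depend on the block but not on $D$.

The strands in the slab $[0,t]$ pair up the sites at its bottom and top. We call this pairing the *diagram* $d_t$. It consists of bottom arcs, top arcs and $2R(t)$ through-lines. Arcs join opposite sublattices. Diagrams multiply when slabs are stacked, and $R$ cannot increase. The through-lines play the role of the undecimated spins.

For an interval of columns $G=[x,y]$, let $\mathcal C_G(t)$ be the event that a strand in the slab runs from column $x$ to column $y$ through the columns strictly between. For later use, a strand reaching the top or bottom is allowed to jump to the other site of its column and turn back. Define

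$$I_G(\Gamma)=\liminf_{D\to\infty}\Big[-\frac1D\ln\sup_{t\le e^{D\Gamma}}\mathsf P(\mathcal C_G(t))\Big],$$

with $I_G=0$ if $x=y$. The event depends only on the legs and interior rungs of $G$. By independence, $I_G$ is at least the sum of $I_{G'}$ over any non-overlapping subintervals $G'$.

At *level* $\Gamma$, call a bond strong if $c_e<\Gamma$ and weak if $c_e>\Gamma$. Three consecutive interior columns form a *trimer* if:

- the two bonds joining them on one leg are strong, and both bonds continuing that leg outward are weak;
- the three rungs and the two bonds joining them on the other leg are weak;
- at least one of the two bonds continuing the other leg outward is weak.

Let $F(\Gamma)$ be the number of trimers.

**Lemma 1.** *For every $\Gamma>0$,*

$$\limsup_{D\to\infty}\int_0^\Gamma\mathsf E\,R(e^{D\Gamma'})\,d\Gamma'\le W_n,\tag{4}$$

$$I_{[1,n]}(\Gamma)\ge\sum_{i<n}m_i-W_n+\int_0^\Gamma F(\Gamma')\,d\Gamma'-\Gamma.\tag{5}$$

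*Proof.* It suffices to show that every sequence $D\to\infty$ has a subsequence along which these bounds hold. We pass to subsequences freely.

*Step 1: the decimation sequence.* For $1\le j\le n$, define $t_j^*$ by $\mathsf P(R(t_j^*)\ge j)=1/2$. Cutting a slab into independent pieces gives

$$\mathsf P(R(t)\ge j)\le2^{-\lfloor t/t_j^*\rfloor},\qquad\mathsf P(R(t)<j)\le2t/t_j^*.$$

The count $R$ cannot drop before the first bridge. It drops to zero if, during a unit of time, every rung and no leg carries a bridge. We may therefore assume that $D^{-1}\ln t_j^*\to\ell_j\in(0,\infty)$.

Let $0=\lambda_0<\lambda_1<\dots<\lambda_h$ list zero and the distinct $\ell_j$, and put $R_i=\#\{j:\ell_j>\lambda_i\}$. Fix a small $\eta>0$ and set

$$t_i=e^{D(\lambda_i+\eta)},\qquad t_i'=e^{D(\lambda_{i+1}-\eta)},\qquad t_h'=\infty.$$

With probability tending to one, $R(t)=R_i$ throughout $[t_i/2,t_i']$.

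For a partial pairing $\sigma$ of the sites, call the unpaired sites *active*. Let $f_\sigma$ be the diagram with arcs $\sigma$ at both bottom and top, and with each active site joined to itself. We claim that there are pairings $\emptyset=\sigma_0\subset\dots\subset\sigma_h$, where $\sigma_i$ has $2R_i$ active sites, such that

$$\mathsf P(d_t=f_{\sigma_i})\ge c\qquad(t_i\le t\le t_i').\tag{6}$$

This is clear for $i=0$. Assume it for $i-1$. With probability at least $c/2$, the slab $[0,t_i/2]$ begins with $f_{\sigma_{i-1}}$ and has $R=R_i$. Its bottom arcs then contain $\sigma_{i-1}$. Let $\sigma_i$ be the likeliest such set of bottom arcs.

Bottom arcs change only when $R$ drops. So $d_{t/2}$ has bottom arcs $\sigma_i$ with probability bounded below, for all $t$ in the stated range. Any such diagram $d$, followed by its mirror image in time, equals $f_{\sigma_i}$. Hence

$$\mathsf P(d_t=f_{\sigma_i})\ge\sum_d\mathsf P(d_{t/2}=d)^2,$$

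summed over these diagrams. The Cauchy–Schwarz inequality gives (6).

*Step 2: the dimer bound.* At stage $i$ put $s=e^{D(\lambda_i+2\eta)}$. We keep a pairing $\pi$ of the active sites of $\sigma_i$. For each pair $p\in\pi$ we keep a time $s_p\le s$ and the probability

$$q_p=\mathsf P(d_{s_p}=f_{\sigma_i\cup p}).$$

Initially $\pi$ is the optimal dimer covering and $s_p=1$, so $\prod_pq_p\ge ce^{-DW_n}$.

First we raise the time scale. For each multiple $u$ of $s$ in $[t_i'/3,2t_i'/3]$, consider the event that the slabs $[0,u]$, $[u,u+s_p]$ and $[u+s_p,t_i']$ have diagrams $f_{\sigma_i}$, $f_{\sigma_i\cup p}$ and $f_{\sigma_i}$. By (6) it has probability at least $cq_p$. These events are disjoint, because each locates the first drop of $R$ below $R_i$. Thus

$$q_p':=\mathsf P(d_{t_i'}=f_{\sigma_i\cup p})\ge cq_p\,e^{D(\lambda_{i+1}-\lambda_i-3\eta)}.$$

Next we decimate. The union of $\pi$ and $\sigma_{i+1}\setminus\sigma_i$ consists of cycles and of paths joining the active sites of $\sigma_{i+1}$. Suppose a path has endpoint pair $p'$ and contains $p_1,\dots,p_r\in\pi$. Following the strands shows that

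$$f_{\sigma_{i+1}}\,f_{\sigma_i\cup p_1}\cdots f_{\sigma_i\cup p_r}\,f_{\sigma_{i+1}}=f_{\sigma_{i+1}\cup p'}.$$

This diagram therefore has probability at least $c\,q'_{p_1}\cdots q'_{p_r}$ at some time below $e^{D(\lambda_{i+1}+2\eta)}$. The pairs $p'$ form the new $\pi$. Each old pair is used at most once, so the new product is at least $c\prod_pq_p'$.

A product of probabilities cannot exceed one. Hence $\sum_{i<h}R_i(\lambda_{i+1}-\lambda_i-3\eta)\le W_n$. Letting $\eta\to0$ gives

$$\sum_j\ell_j\le W_n.\tag{7}$$

Since $\mathsf ER(e^{D\Gamma})\to\#\{j:\ell_j>\Gamma\}$ for almost every $\Gamma$, this proves (4).

*Step 3: the crossing bound.* Use $\sigma_0$ from level zero, and switch to $\sigma_i$ at level $\lambda_i+2\eta$ for $i\ge1$. List the columns of the current active sites as $x_1\le\dots\le x_{2R_i}$, and put $x_0=1$ and $x_{2R_i+1}=n$. Call the $R_i+1$ intervals $[x_{2j},x_{2j+1}]$ *even*. Let $\Phi(\Gamma)$ be the sum of $I_G(\Gamma)$ over them. Then $I_{[1,n]}\ge\Phi$ and $\Phi(0)=\sum m_i$. We need three facts.

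(a) *Between switches, each $I_G$ decreases with slope at most one.* For $\sigma_0$ the nontrivial intervals are single links, with $I_G=(m_i-\Gamma)_+$. Otherwise let $\Gamma'>\Gamma\ge\lambda_i+2\eta$. Cut a slab of height between $e^{D\Gamma}$ and $e^{D\Gamma'}$ into pieces of height between $e^{D\Gamma}/4$ and $e^{D\Gamma}/2$.

By (6), every piece contains a sub-slab with diagram $f_{\sigma_i}$, except with superexponentially small probability. The interior of $G$ has no active site, so a strand inside it cannot traverse such a sub-slab. A crossing thus lies within two consecutive pieces. A union bound gives $I_G(\Gamma')\ge I_G(\Gamma)-(\Gamma'-\Gamma)$.

(b) *$\Phi$ does not decrease at a switch.* Let $G$ be even with $I_G>0$. No new arc spans $G$, since (6) would then force $I_G=0$. So an even number of active sites is removed on each side of $G$, and $G$ lies inside a new even interval. Superadditivity of $I$ gives the claim.

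(c) *At least $F(\Gamma)$ even intervals have $I_G=0$.* A weak bond carries a bridge before time $t_i$ with vanishing probability. By (6), every arc of $\sigma_i$ therefore lies in a connected component of strong bonds.

Take a trimer in columns labelled 1, 2, 3, with leg 1 strong. By symmetry assume that both bonds to its left are weak. The number of active sites to its left is then even. The sites $(1,2)$ and $(2,2)$ have only weak bonds, so they are active.

If $(1,1)$ is active, $[1,2]$ is an even interval. Otherwise $(1,1)$ is paired with $(2,1)$, so $(3,1)$ is active and $[2,3]$ is an even interval. Either interval is a single link with a strong bond and has $I_G=0$. Distinct trimers share no internal link, which proves (c).

An $I_G$ that has reached zero stays there. So $\Phi$ decreases at a rate of at most $R_i+1-F(\Gamma)$. Integrating, using (7), and letting $\eta\to0$ proves (5). ∎

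### C. Return to the quantum measure

The following comparison, of Freidlin–Wentzell type [12], transfers estimates from $\mathsf P$ to $P$.

**Lemma 2.** *Let a state in a finite set $\mathcal A$ be updated by a fixed rule at each bridge, and let $\zeta$ be an independent exponential time. Suppose bridges arrive with history-dependent rates within a factor $\kappa$ of given Poisson rates. Then the probability of any state at time $\zeta$ is at most $\kappa^{2|\mathcal A|}$ times its Poisson value.*

*Proof.* For each state and bond, divide the expected number of bridges arriving in that state before $\zeta$ by the expected time spent there. These averaged rates are within a factor $\kappa$ of the Poisson rates. The expected occupation times solve the balance equations of the Markov chain with the averaged rates, so the two processes have the same law at $\zeta$.

By the matrix-forest theorem [13], each probability in this law is a ratio of two polynomials in the rates. Both have nonnegative coefficients and degree at most $|\mathcal A|$. ∎

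## III. Rigorous Results

**Theorem.** *(a) For all $0\le\alpha<1$, $0<\Lambda\le1$, $N\ge1$ and $0<T\le1$,*

$$T\overline\chi\ge\frac{T^{3(1-\alpha)}}{4e^3}.\tag{8}$$

*(b) There are absolute constants $\alpha_0<1$ and $\epsilon_0,c,C,\xi>0$ with the following property. If $\alpha_0\le\alpha<1$ and $e^{-\epsilon_0/(1-\alpha)}\le\Lambda\le1$, then for all $N$ and $0<T\le1$,*

$$T\overline\chi\le CT^{c(1-\alpha)},\tag{9}$$

$$\overline{|\langle\mathbf S_{i,j}\cdot\mathbf S_{i',j'}\rangle|}\le Ce^{-|i-i'|/\xi}.\tag{10}$$

*The bound (10) also holds in the ground state.*

Any fixed $\Lambda\in(0,1]$ meets the condition in (b) when $\alpha$ is close enough to 1. We first show that the right side of (5) grows linearly with $n$. We then pass from long blocks to the whole ladder.

### A. The balance of costs

The mean of $m_i$ is $1/2$. With $q=e^{-\Gamma}$ and $p=1-q$, three given columns form a trimer with probability $2p^2q^7(1-p^2)$. Its integral over $\Gamma$ is

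$$2\int_0^1(p^2+p^3)q^7\,dq=2\Big(\frac1{360}+\frac1{1320}\Big)=\frac7{990}.$$

By the subadditive ergodic theorem, $W_n/n$ converges to a constant $\mu$. We compute it from a stationary recursion, as is done for first-passage percolation on ladders [14]. A covering ends with a rung or with two parallel leg bonds. So $Y_n=W_n-W_{n-1}$ satisfies

$$Y_n=\min(k_n,\ a_{n-1}+b_{n-1}-Y_{n-1}).$$

The update is continuous and $-k_{n-1}\le Y_n\le k_n$, so this chain has a stationary law with finite mean. Starting from that law changes $\overline{W_n}$ by a bounded amount. Hence $\mu=\overline Y$.

Let $Z=a+b-Y$, with independent terms and $Y$ stationary. For $y\ge0$ put $u(y)=\Pr(Z>y)$ and $v(y)=\Pr(Z<-y)$. Then $\Pr(Y>y)=e^{-y}u$ and $\Pr(Y<-y)=v$. Since $a+b$ has density $xe^{-x}$,

$$(1+\partial_y)^2u=v,\qquad(1-\partial_y)^2v=e^{-y}u.$$

The distribution function of $Z$ is continuously differentiable, which gives

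$$u(0)+v(0)=1,\qquad u'(0)=v'(0).\tag{11}$$

Also $\mu=\int_0^\infty(e^{-y}u-v)\,dy=2v(0)-v'(0)$.

The equation $(\partial_y^2-1)^2u=e^{-y}u$ has a regular singular point at $e^{-y}=0$, with double exponents $\pm1$. Its bounded solutions are $u=\sum_{r\ge1}(A_r+B_ry)e^{-ry}$, where for $r\ge2$

$$B_r=\frac{B_{r-1}}{(r^2-1)^2},\qquad A_r=\frac{A_{r-1}}{(r^2-1)^2}+\frac{4rB_r}{r^2-1}.$$

The terms $r\le5$ give Table I. The remaining terms contribute less than $10^{-7}$ to each entry.

| | coefficient of $A_1$ | coefficient of $B_1$ |
|---|---|---|
| $u(0)$ | 1.112855 | 0.303571 |
| $u'(0)$ | −1.227461 | 0.498399 |
| $v(0)$ | 0.118125 | 0.096383 |
| $v'(0)$ | −0.243334 | −0.097270 |

*Table I. Boundary values as linear forms in $A_1$ and $B_1$.*

Solving (11) gives $A_1=0.52861$, $B_1=0.87333$ and $\mu=0.50681$, each within $10^{-5}$. Therefore

$$\frac12+\frac7{990}-\mu>2\times10^{-4}.\tag{12}$$

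The trimer term is needed for the sign.

### B. Good strips

Put $\theta=10^{-5}$ and, for a length $L$, $\tau=e^{D\theta L}$. A *strip* consists of the columns strictly between $z$ and $z+2L$. Its *halves* are $[z,z+L]$ and $[z+L,z+2L]$. Let $\mathcal V(t)$ be the event that a strand runs from the bottom to the top of a slab of height $t$ inside the strip.

Call the strip *good* if $\mathsf P(\mathcal V(\tau))\le1/2$, and $\mathsf P(\mathcal C_G(t))\le\tau^{-6}$ for both halves $G$ and all $t\le\tau^3$.

**Lemma 3.** *For each $\delta>0$ there is a finite set $\mathcal L$ of lengths $L\ge4$ such that, for every large $D$, some $L\in\mathcal L$ makes a strip good with probability at least $1-\delta$.*

*Proof.* By (5), (12) and the law of large numbers, $I_G(3\theta L)\ge7\theta L$ with probability tending to one as $L\to\infty$. Let $\mathcal L$ consist of consecutive large powers of two. For large $D$ and every $L\in\mathcal L$, the condition on the halves then fails with probability at most $\delta/2$.

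Put $\nu(L)=\overline{\mathsf P(\mathcal V(\tau))}$ and take a block with $n=2\max\mathcal L+1$. It contains $(n-1)/2L$ disjoint strips, and each strip in which $\mathcal V$ occurs supplies a through-line. Hence

$$\overline{\mathsf ER(e^{D\Gamma})}\ge\frac{n-1}{4L}\,\nu(L)\qquad(\Gamma\le\theta L).$$

Integrate over $[\theta L/2,\theta L]$ and sum over $L$. By (4), Fatou's lemma and $\overline{W_n}\le n$, we get $\sum_{L\in\mathcal L}\nu(L)\le9/\theta$ for large $D$. If $\mathcal L$ has enough elements, some $\nu(L)$ is at most $\delta/4$. Markov's inequality completes the proof. ∎

Now take $\epsilon_0$ small and $D$ large, depending on $\mathcal L$. We claim that a good strip obeys

$$P(\mathcal C_G(t))\le\tau^{-1/2}\quad(t\le10\tau^2),\qquad P(\mathcal V(t))\le\tau^{-1/2}\quad(t\ge\tau^2),\tag{13}$$

conditionally on all bridges outside the box that defines the event.

Each event is read from a finite state, which records where the strands from the top and bottom sites end and whether a crossing is complete. Apply Lemma 2 with $\kappa=4/\Lambda$ and $\zeta$ of mean $\tau^2$, continuing with Poisson rates beyond the box. Our choices give $\kappa^{2|\mathcal A|}\le\tau^{1/4}$.

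Under $\mathsf P$, the events $\mathcal C_G(\zeta)$ and $\mathcal V(\zeta)$ have probabilities at most $\tau^{-6}+e^{-\tau}$ and $2/\tau$. The second bound in (13) follows because $\mathcal V(t)$ decreases with $t$. The first follows because the state stays unchanged during $[t,t+1]$ with probability at least $e^{-3L}$, while $\zeta$ falls in that interval with probability at least $e^{-11}\tau^{-2}$.

### C. Coarse graining

Assume for now that $1/T\ge20\tau^2$, and follow the loop through a fixed site at time zero. Mark the columns $z_j$ at displacements $jL$ from that site. Call $j$ good if $z_{j\pm1}$ lie in the ladder and the strip between them is good. Otherwise call $j$ bad.

Divide the time circle into $M\ge10$ *windows* of height one, separated by *main parts* of height between $\tau^2$ and $2\tau^2$. Time zero lies in main part 0. The strand has coordinates $(j,k)$ if $z_j$ is the last marked column it visited and $k$ is the last main part it visited. These coordinates perform a nearest-neighbor walk.

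*Bad columns.* The interval $[z_j,z_{j+1}]$ is *walled* in a window if rungs $z_j,\dots,z_{j+1}-1$ all carry a bridge there and its legs carry none. (At the ends of the ladder only existing bonds count.) By the rate bound, this has conditional probability at least

$$g_j=\prod_{z_j\le i<z_{j+1}}\frac{K_i}{40}.$$

If both intervals adjacent to $z_j$ are walled, a strand with coordinate $j$ cannot pass the window. The wall indicators dominate independent Bernoulli($g_j$) variables. Each of those dominates the maximum of two independent Bernoulli($g_j/2$) variables, which we assign to the two ends of the interval. So the blocked vertical steps in a bad column dominate independent ones of probability $h_j=g_{j-1}g_j/4$.

*Good columns.* The *box* of $(j,k)$ is the strip around $z_j$ during main parts $k-1,k,k+1$ and the four adjoining windows. Call $(j,k)$ a *defect* if a strand in this box crosses one of the halves, or traverses main part $k-1$ or $k+1$.

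Every visited $(j,k)$ with $j$ good is a defect, except possibly $(0,k)$ with $|k|\le1$. To see this, trace the strand back to its last visit to $z_{j\pm1}$, or to its start. Apart from those exceptions, it either leaves the box in time or crosses a half inside the box.

Given all wall indicators and all bridges outside the box, a defect has probability at most $8e^8\tau^{-1/2}$. Indeed, condition further on the contents of the walls in the box. At most eight conditions of the form "no wall" remain. They hold together with probability at least $e^{-8}$, so we may drop them at the cost of a factor $e^8$. A wall reflects a strand onto the other site of its column, as allowed in $\mathcal C_G$. A defect therefore implies one of two events $\mathcal V$, or one of at most six events $\mathcal C_G$ between walls. Each is bounded by (13).

Declare an edge with a good endpoint open if all its good endpoints are defects. We apply the theorem of Liggett, Schonmann and Stacey [15], conditionally on the walls. It concerns indicator variables on a graph of degree at most $\Delta$, each equal to one with probability at most $q$ given its non-neighbors. For small $q$, they are dominated by independent indicators of probability $C_\Delta q^{1/\Delta}$. Here $\Delta$ is an absolute constant.

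Put $\vartheta=\theta/(3\Delta)$. For large $D$, and away from the three exceptional vertices, the walk is thus confined to the open edges of an independent percolation:

- A horizontal edge from $j$ to $j+1$ is open with probability $p_j=e^{-\vartheta DL}$ if either end is good, and $p_j=1$ otherwise.
- A vertical edge at $j$ is closed with probability $h_j=1/2$ if $j$ is good, and $h_j=g_{j-1}g_j/4$ otherwise.

We estimate crossings by comparison with the layered Ising model of McCoy and Wu [16].

**Lemma 4.** *For such a percolation on $\{1,\dots,\ell\}\times\mathbb Z_M$,*

$$\sum_k\Pr\big((1,0)\leftrightarrow(\ell,k)\big)\le\prod_{j=1}^\ell\frac2{h_j}\prod_{j=1}^{\ell-1}p_j.$$

*Proof.* Consider the Ising model in which the hyperbolic tangent of each coupling equals the probability that the edge is open. Its random-cluster measure dominates the percolation, so its correlations bound the connection probabilities [17].

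With Pauli matrices $X_j,Z_j$ and $x_j=h_j/(2-h_j)$, the transfer matrix is $Q=VU$, where

$$V=\prod_j(1+x_jX_j),\qquad U=\prod_{j<\ell}(1+p_jZ_jZ_{j+1}).$$

Put $\psi_j=X_1\cdots X_{j-1}Z_j$ and $\phi_j=\psi_jX_j$. Setting $p_\ell=0$, direct multiplication gives

$$V(\phi_j+x_j\psi_j)=(\phi_j-x_j\psi_j)V,\qquad U(\phi_j-p_j\psi_{j+1})=(\phi_j+p_j\psi_{j+1})U.$$

Let $y_j=p_1\cdots p_{j-1}/(x_1\cdots x_j)$ and $O=\sum_jy_j(\phi_j-x_j\psi_j)$. Summing the two relations gives $[O,Q]=2QZ_1$. Also $[Z_\ell,O]=2y_\ell X_1\cdots X_\ell$. Therefore

$$\sum_{k=1}^M\operatorname{Tr}(Z_\ell Q^kZ_1Q^{M-k})=y_\ell\operatorname{Tr}(X_1\cdots X_\ell\,Q^M)\le y_\ell\operatorname{Tr}Q^M.$$

The last step holds because $Q$ has nonnegative spectrum and commutes with $X_1\cdots X_\ell$. Finally, $1/x_j\le2/h_j$. ∎

### D. Susceptibility and spin correlation

Put $w_j=0$ for good $j$, and

$$w_j=\frac1L\sum_{z_{j-1}\le i<z_{j+1}}(k_i+1)$$

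for bad $j$. For $\epsilon_0\le1/2$ and large $D$,

$$1/h_j\le2e^{DLw_j},\qquad p_j\le e^{DL(w_j-\vartheta)}.$$

The $w_j$ with $j$ of a given parity are independent. Since $e^2(1-1/L)^{-2L}\le e^5$, the Cauchy–Schwarz inequality gives $\overline{e^{w_j/2}}\le1+13\sqrt\delta$. The two values of $j$ at the ends of the ladder contribute only a bounded factor.

We now fix $13\sqrt\delta=\vartheta/80$. This fixes $\mathcal L$, then $\epsilon_0$ and $\alpha_0$, and all constants below are absolute. Applying Cauchy–Schwarz to the two parities and then Markov's inequality, we obtain

$$\sum_{|j|\le\ell}w_j\le\frac{\vartheta\ell}{10}\tag{14}$$

except with disorder probability $Ce^{-\vartheta\ell/80}$.

Assume (14), let $\ell\ge5$, and put $b=\vartheta DL$. For large $D$, the bound of Lemma 4 is at most $e^{-b\ell/2}$. A whole layer of vertical edges in $|j|\le\ell$ is closed with probability at least $e^{-b\ell/8}$. Set $M_\ell=\lceil e^{b\ell/4}\rceil$. Then:

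- the walk reaches $|j|=\ell$ within rows $|k|\le M_\ell$ with probability at most $2(2M_\ell+1)e^{-b\ell/2}$;
- the walk reaches $|k|=M_\ell$ within columns $|j|<\ell$ with probability at most $2(1-e^{-b\ell/8})^{M_\ell-2}$.

Both bounds are at most $Ce^{-\ell}$. If $2M_\ell+1\ge M$, the first already covers all rows. In either case the spatial radius $\rho$ of the loop obeys

$$\overline{P(\rho\ge r)}\le Ce^{-r/\xi}.\tag{15}$$

If $2M_\ell+1<M$, a loop that does neither of these things cannot wind. The largest such $\ell$ is at least $(4/b)\ln M-C$, and $M\ge1/(3T\tau^2)$. Hence

$$\overline{P(\omega\ne0)}\le CT^{c/D}.\tag{16}$$

It remains to treat $1\le1/T<20\tau^2$. In this range $T^{1/D}$ is bounded below, so (16) is trivial. Given all other bridges, link $i$ is empty with probability at least $e^{-(J_{i,1}+J_{i,2})/T}$. These lower bounds are independent, with mean at least $e^{-2}T^{2/D}\ge c$. No loop crosses an empty link, so (15) holds here too.

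We can now prove the theorem. For the loop through a site $x$ at time zero, write $\omega_x$ for its winding number and $\rho_x$ for its radius. A loop's winding number is at most the number of sites it visits at time zero, so

$$\sum_\gamma\omega(\gamma)^2\le\sum_x(4\rho_x+2)\,\mathbf 1\{\omega_x\ne0\}.$$

Equations (3), (15) and (16), with the Cauchy–Schwarz inequality, give (9).

For (8), a site whose bonds carry no bridge forms a loop with $|\omega|=1$. This has probability at least $\prod_{e\ni x}e^{-J_e/T}$. There are at most three independent factors, each with mean at least $e^{-1}T^{1-\alpha}$. Substitution in (3) gives (8).

Finally, (2) and (15) give (10). Letting $T\to0$ at fixed $N$ gives the ground state bound. ∎

## IV. Summary and Discussions

At sufficiently strong disorder, the AF two-leg ladder has a susceptibility bounded between divergent power laws and an exponentially decaying mean correlation. The crossover to an RS phase, which Ref. [5] could not rule out, does not occur in this regime. The ladder thus differs from the RSRG picture of the spin-1 chain [4].

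The theorem also goes beyond the numerical findings in two respects. The correlation length stays bounded as $\alpha\to1$, although the distribution of $\ln J$ becomes infinitely broad. In addition, take any limiting exponent in $\overline\chi\sim T^{-\beta}$ and write $\beta=1-1/z$. Then

$$\frac D3\le z\le\frac Dc.$$

So the exponent is non-universal, and $z$ is of order $D$. This agrees with the fit $z\simeq0.42+0.58D$ of Mélin *et al.* [6]. Part (a) shows separately that $\overline\chi$ diverges for every $\alpha>2/3$ and every $\Lambda\in(0,1]$.

We have not proved the full picture proposed in Ref. [5]. The constants are not explicit, and the small margin in (12) means that our $\alpha_0$ is presumably very close to 1. Short-range correlation at moderate disorder remains unproved, as does the limit $\Lambda\to0$ at fixed $\alpha$. We have also not shown that $\ln\overline\chi/\ln T$ converges. Weaker rungs would require a version of Lemma 1 that records which leg a strand uses at each link.
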